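# Blind deconvolution from linearly many samples, for every channel, with or without phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unknown channel from a known $k$-dimensional subspace is convolved with an $n$-dimensional message encoded by a Gaussian matrix. For deterministic channel subspaces, the known efficient recovery guarantees lose logarithmic factors and coherence factors. For the worst channels they require at least $kn$ samples. We give a stable polynomial-time algorithm that needs only $(1+\varepsilon)n+O_\varepsilon(k)$ samples, for any subspace and any channel in it. Frequencies at which the channel vanishes are not counted.

When only Fourier magnitudes are observed, $O(n+k)$ samples give any fixed accuracy for every subspace. They give exact recovery for short filters and for cosine, wavelet and Gaussian subspaces. A reduction from a planted-vector problem gives evidence that stable exact phaseless recovery at this rate is intractable for general subspaces. The main tool is a one-pass algorithm that learns the magnitude response of an arbitrary channel from $O(k)$ samples.

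## 1. Introduction

### 1.1 The problem

In the Fourier domain, circular convolution is the entrywise product of
$$u=Bh\qquad\text{and}\qquad g=Cx .$$
The matrices $B\in\mathbb C^{m\times k}$ and $C\in\mathbb C^{m\times n}$ are known and have rows $b_\ell^*$ and $c_\ell^*$. The entries of $C$ are independent standard complex Gaussians. We observe one of
$$y_\ell=u_\ell g_\ell+\xi_\ell\quad\text{(BD)},\qquad\qquad y_\ell=|u_\ell g_\ell|^2+\xi_\ell\quad\text{(PL)},$$
where the noise $\xi$ is real in (PL). Model (BD) is the blind deconvolution problem of Ahmed, Recht and Romberg [3]. Model (PL) is its phaseless version, introduced by Ahmed, Aghasi and Hand [1].

The objects $B,h,x,\xi$ are fixed, or more generally independent of $C$. Because of the scaling ambiguity we take $\|x\|=1$ and put $\operatorname{dist}(\hat x,x)=\min_{|\alpha|=1}\|\alpha\hat x-x\|$.

### 1.2 Previous results

When $B^*B=I$, the usual coherence parameters are
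$$\mu_h^2=m\|Bh\|_\infty^2/\|h\|^2,\qquad \mu_{\max}^2=(m/k)\max_\ell\|b_\ell\|^2 .$$
The principal guarantees for efficient algorithms are as follows, up to constants.

| Model | Reference | $B$ | Samples |
|---|---|---|---|
| BD | Ahmed–Recht–Romberg [3] | deterministic | $\max(\mu_{\max}^2k,\mu_h^2n)\log^3m$ |
| BD | Li–Ling–Strohmer–Wei [4] | partial Fourier | $\mu_h^2\max(k,n)\log^2m$ |
| BD | Charisopoulos et al. [7] | Gaussian | $k+n$ |
| PL | Ahmed–Aghasi–Hand [1, 2] | Gaussian | $(k+n)\log^2m$ |

Later work on the partial Fourier model [5, 6] improves the running time and the noise bounds, but keeps the coherence and the logarithms. For a $k$-tap filter, $\mu_h^2$ can equal $k$. The simulations in [4] indicate that their algorithm does need more samples as $\mu_h$ grows.

By comparison, counting dimensions only forces $m\ge n+k-1$, and about that many samples suffice for identifiability with generic subspaces [8].

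For (PL), the authors of [1, 2] single out deterministic subspaces as the main challenge. Their own application, visible light communication, has a $k$-tap channel and a Gaussian code, and their theorem does not cover it.

### 1.3 New results

Put $\phi(s)=s$ in (BD) and $\phi(s)=|s|^2$ in (PL), so that $y_\ell=\phi(u_\ell)\phi(g_\ell)+\xi_\ell$.

We delete all rows with $b_\ell=0$ or $y_\ell=0$. Almost surely these form a deterministic set. **From now on $m$ is the number of remaining rows.** Without noise, $m$ is the number of nonzero entries of $u$. A nonzero $k$-tap filter loses at most $k-1$ rows.

We measure the noise by
$$\nu_\ell=\min\Big\{1,\frac{|\xi_\ell|}{|\phi(u_\ell)|}\Big\},\qquad \nu=\Big(\frac1m\sum_\ell\nu_\ell^2\Big)^{1/2}.$$
A small value of $\nu$ still allows a constant fraction of arbitrarily large errors.

In the next two theorems, $0<\varepsilon\le1/2$ and $K=\varepsilon^{-c_*}$, where $c_*$ is a sufficiently large absolute constant. The vectors $x_0,x_1,\dots$ are produced by the algorithm of Section 2, each in polynomial time.

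**Theorem 1 (blind deconvolution).** *In model (BD), let $B$, $h$ and $x$ be arbitrary. Suppose that $\nu\le1/K$ and*
$$m\ge(1+\varepsilon)n+Kk .$$
*Then, with probability at least $1-\varepsilon$,*
$$\operatorname{dist}(x_t,x)\le2^{-t}+K\nu\qquad\text{for all }t\ge0.\tag{1}$$

There is no coherence parameter and no logarithm. The coefficient of $n$ is asymptotically optimal: if $k=o(n)$, the rate $n/m$ and the success probability can both tend to $1$. To our knowledge, even $m=O(n+k)$ was not known for $k$-tap filters with a flat spectrum.

For (PL), let $d$ be the dimension of the real span of the power spectra $\{|Bf|^2:f\in\mathbb C^k\}$. Always $d\le k^2$.

**Theorem 2 (no phases).** *In model (PL), let $B$, $h$ and $x$ be arbitrary, and suppose that $\nu\le1/K$. Each of the following holds with probability at least $1-\varepsilon$.*

- *(a) If $m\ge K(n+k)$, then $\operatorname{dist}(x_0,x)\le\varepsilon$.*
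- *(b) If $m\ge(1+\varepsilon)d+K(n+k)$, then (1) holds.*
- *(c) If $B$ is an independent standard complex Gaussian matrix, $\xi=0$ and $m\ge K(n+k)$, then (1) holds for the variant of the algorithm in Section 7.*

Section 8 shows that $d=O(k)$ for $k$-tap filters, rectangular blur kernels, wavelet approximation spaces and spans of any $k$ discrete cosine vectors. Part (b) therefore solves the visible light model of [1] with the optimal order of samples. It also covers the cosine and wavelet subspaces proposed there, when they are used for the channel. Part (c) removes the factor $\log^2m$ from the sample bound of [1]. Proposition 7 gives evidence that $d$ cannot be replaced by $k$ in general.

If $\xi=0$, then $y_\ell/\phi((Cx_t)_\ell)$ converges to $\phi(u_\ell)$ up to a global phase. So the channel is also recovered in (BD). In (PL) we recover $|u|$, and the data depend on $h$ only through $|u|$.

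### 1.4 The method

If equation $\ell$ could be divided by $|u_\ell|$, the channel would become flat. Dividing by the observed $|u_\ell g_\ell|$ instead produces heavy tails, since $\mathbb E|g_\ell|^{-2}=\infty$. Our main tool learns the correct scaling.

Put $Y_\ell=|y_\ell|^2$ in (BD) and $Y_\ell=|y_\ell|$ in (PL).

**Theorem 3 (equalization).** *Let $m\ge4k$. From $B$ and $Y$ alone, a randomized algorithm computes weights $w_\ell\ge0$ in $O(mk^2)$ operations. Each $w_\ell$ is independent of $g_\ell$, and the numbers $\omega_\ell=w_\ell|u_\ell|^2$ satisfy*
$$\eta:=\frac1m\sum_\ell\mathbb E|\omega_\ell-1|\lesssim(k/m)^{1/5}+\nu^{1/2}.$$

Here and below, $\lesssim$ and $O(\cdot)$ hide absolute constants. Theorem 3 assumes nothing about $B$ or the dynamic range of $u$. A related multiplicative-noise problem is studied for Gaussian designs in [9].

The weights give an initial estimate of $x$ and a set of reliable rows. We then solve $\phi(u_\ell)/y_\ell=1/\phi(g_\ell)$ by a Newton method. This equation is linear in $\phi(u)$, so the iterates never need to be kept incoherent.

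Several ingredients have precedents:

- The equalizer resembles online learning with the log-determinant divergence [10]. Its determinant accounting is in the spirit of online row sampling [11].
- The use of exchangeability for leverage scores follows [12].
- Taking reciprocals to obtain linear equations is familiar in self-calibration [13].
- Gauss–Newton steps with an $\ell_1$ loss appear in [14, 7], and thresholded spectral initialization appears in [15].

## 2. The algorithm

For a positive semidefinite matrix $R$, let
$$q_R(a)=\inf\{s\ge0:aa^*\preceq sR\}.$$
This equals $a^*R^+a$ if $a\in\operatorname{range}R$, and it is infinite otherwise.

Put $a_\ell=b_\ell/\sqrt{Y_\ell}$. For a set $I$ of rows, let $\lambda_\ell^I$ be the leverage scores of the matrix with rows $(a_\ell^*)_{\ell\in I}$. These are the diagonal entries of the orthogonal projection onto its column space. Define
$$R(I)=\sum_{\ell\in I}\lambda^I_\ell(1-\lambda^I_\ell)\,a_\ell a_\ell^* .$$

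Let $\mathcal U=\operatorname{range}B$ in (BD). In (PL), let $\mathcal U=\{(b_\ell^*Wb_\ell)_\ell:W=W^*\}$, which has real dimension $d$. In both cases $\phi(u)\in\mathcal U$.

Let $L$ be the derivative of $\phi$ at $1$. Thus $L(s)=s$ in (BD) and $L(s)=2\operatorname{Re}s$ in (PL). Finally, put $\tau=c_0\varepsilon^3$, where $c_0>0$ is a small absolute constant. A subscript set denotes restriction to those rows.

**Step 1: equalize.** Put $\kappa=\sqrt{k/m}$. Order the rows uniformly at random, and let $I$ consist of the first $\lceil\kappa m\rceil$ of them. Set $w_\ell=0$ for $\ell\in I$, and start with $R=R_0:=\kappa R(I)$. For each remaining row in turn, set
$$w_\ell=\frac1{q_R(b_\ell)},\qquad \sigma_\ell=e^{-1}-\mathbf 1\{w_\ell Y_\ell\ge1\},\qquad R\leftarrow R+\kappa\sigma_\ell w_\ell\,b_\ell b_\ell^* .$$
Let $A=\{\ell:\tau^2\le w_\ell Y_\ell\le\tau^{-2}\}$.

**Step 2: initialize.**

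- In (BD), let $F_0=\{(w_\ell y_\ell\bar p_\ell)_\ell:p\in\mathcal U\}$. Let $\Pi$ be the orthogonal projection of $\mathbb C^A$ onto $((F_0)_A)^\perp$. Take a unit vector $x_0$ minimizing $\|\Pi C_Ax_0\|$.
- In (PL), take a top unit eigenvector $x_0$ of $S=\frac1m\sum_\ell\mathbf 1\{w_\ell Y_\ell\ge1\}\,c_\ell c_\ell^*$.

**Step 3: refine.** Given $\hat x=x_t$, put $\hat g=C\hat x$ and $T=\{\ell\in A:\tau\le|\hat g_\ell|\le\tau^{-1}\}$. Define the real-linear map
$$\Psi(p,v)_\ell=\frac{p_\ell\,\phi(\hat g_\ell)}{y_\ell}+L\Big(\frac{(Cv)_\ell}{\hat g_\ell}\Big),\qquad \ell\in T .$$
Minimize $\|\Psi(p,v)-\mathbf 1\|_1$ over $p\in\mathcal U$ and $v\perp\hat x$. Set $x_{t+1}=(\hat x+v)/\|\hat x+v\|$.

Step 3 is a second-order cone program in (BD) and a linear program in (PL). We count arithmetic operations. If the programs are solved only to additive error $\zeta m$, the proof gives the same results with $\nu+\zeta$ in place of $\nu$.

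## 3. Proof of Theorem 3

For $u_\ell\ne0$, put $V_\ell=Y_\ell/|u_\ell|^2$. We use two facts:
$$V_\ell\text{ has density at most }2,\qquad \sup_{s\ge0}\big|\mathbb P(V_\ell\ge s)-e^{-s}\big|\le\nu_\ell .\tag{2}$$
To check them, put $\zeta=\xi_\ell/\phi(u_\ell)$. Then $V_\ell=|g_\ell+\zeta|^2$ in (BD) and $V_\ell=\big||g_\ell|^2+\zeta\big|$ in (PL). Both facts follow because $g_\ell$ has planar density at most $1/\pi$, while $|g_\ell|$ and $|g_\ell|^2$ have densities at most $1$.

The next lemma says that $R(I)$ is small in the direction $h$, yet dominates most rows that it has not seen.

**Lemma 4.**

*(a) For every fixed $I$, we have $\mathbb E\,h^*R(I)h\le2|I|$.*

*(b) Fix any values of $Y$, any set $I'$ and any $\Lambda>0$. At most $6k+8|I'|/\Lambda$ indices $j\in I'$ satisfy $q_{R(I'\setminus j)}(a_j)>\Lambda$.*

*Proof.* (a) Fix $\ell\in I$ with $u_\ell\ne0$, and condition on the other rows. Let $M_{-\ell}=\sum_{j\in I\setminus\ell}a_ja_j^*$ and $\theta=q_{M_{-\ell}}(b_\ell)$.

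If $\theta=\infty$, then $\lambda_\ell^I=1$ and the row contributes nothing. Otherwise the Sherman–Morrison formula gives $\lambda_\ell^I=\theta/(\theta+Y_\ell)$. The row then contributes $|u_\ell|^2\theta/(\theta+Y_\ell)^2$ to $h^*R(I)h$. By (2), $Y_\ell$ has density at most $2/|u_\ell|^2$. The expected contribution is therefore at most $2\int_0^\infty\theta(\theta+s)^{-2}ds=2$.

(b) Work in the span of $(a_\ell)_{\ell\in I'}$, where $M=\sum_{\ell\in I'}a_\ell a_\ell^*$ is invertible. The matrix $P_{j\ell}=a_j^*M^{-1}a_\ell$ is an orthogonal projection with diagonal $\lambda_\ell=\lambda_\ell^{I'}$. Hence
$$\sum_\ell\lambda_\ell\le k,\qquad \sum_{j\ne\ell}|P_{j\ell}|^2=\lambda_\ell(1-\lambda_\ell).\tag{3}$$

Call $j$ *good* if $\lambda_j\le1/2$ and $|P_{j\ell}|^2\le(1-\lambda_\ell)/4$ for all $\ell\ne j$. At most $2k$ indices violate the first condition. By (3), each $\ell$ causes at most $4\lambda_\ell$ violations of the second. So all but $6k$ indices are good.

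Let $j$ be good and put $I=I'\setminus j$. Sherman–Morrison gives
$$\lambda_\ell^I=\lambda_\ell+\frac{|P_{j\ell}|^2}{1-\lambda_j}.$$
Thus $\lambda_\ell^I\ge\lambda_\ell$ and $1-\lambda_\ell^I\ge(1-\lambda_\ell)/2$. It follows that
$$R(I)\succeq\frac12\sum_{\ell\ne j}\lambda_\ell(1-\lambda_\ell)a_\ell a_\ell^* .$$
For every vector $f$ we have $(1-\lambda_j)a_j^*f=\sum_{\ell\ne j}P_{j\ell}\,a_\ell^*f$. By Cauchy–Schwarz, with the convention $0/0=0$,
$$q_{R(I)}(a_j)\le8\sum_{\ell\ne j}\frac{|P_{j\ell}|^2}{\lambda_\ell(1-\lambda_\ell)} .$$
By (3), the right sides sum over $j$ to at most $8|I'|$. So at most $8|I'|/\Lambda$ of them exceed $\Lambda$. ∎

We now analyze Step 1. The weight $w_\ell$ depends only on the ordering and on the observations preceding row $\ell$, so it is independent of $g_\ell$. Rank-one inverse updates give the stated cost.

We have $w_\ell b_\ell b_\ell^*\preceq R$ and $|\kappa\sigma_\ell|\le1/2$. Each update therefore leaves $R$ between $\frac12$ and $\frac32$ times its previous value. In particular, $R$ stays positive semidefinite with a fixed range. We take inverses and determinants on this range. Also $\omega_\ell\le(3/2)^mh^*R_0h$, so $\omega_\ell$ is integrable.

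Unmarked sums below run over $\ell\notin I$. Write $R_{\rm end}$ for the final matrix.

**The quadratic form.** Row $\ell$ adds $\kappa\sigma_\ell\omega_\ell$ to $h^*Rh$. Since $h^*R_{\rm end}h\ge0$,
$$-\sum\sigma_\ell\omega_\ell\le h^*R(I)h .\tag{4}$$

**The determinant.** Call $\ell\notin I$ *regular* if $q_{R(I)}(a_\ell)\le1/\kappa$. Let $N$ count the rows outside $I$ that are not regular.

Let $j$ be the row at any fixed position after $I$. Given $Y$ and $I'=I\cup\{j\}$, the index $j$ is uniform in $I'$. By Lemma 4(b), it is irregular with probability at most $6k/|I'|+8\kappa\le14\kappa$. Hence $\mathbb EN\le14\kappa m$.

If $w_\ell=0$, then $\ell$ is irregular. If $w_\ell>0$, the update multiplies $\det R$ by $1+\kappa\sigma_\ell$. Since $\log(1+s)\ge s-s^2$ for $|s|\le1/2$,
$$\sum\sigma_\ell\le N+\kappa m+\frac1\kappa\log\frac{\det R_{\rm end}}{\det R_0}.\tag{5}$$

To bound the last term, consider the positive updates $Z_\ell=\kappa\max(\sigma_\ell,0)\,w_\ell b_\ell b_\ell^*$. A positive update requires $w_\ell Y_\ell<1$, so $Z_\ell\preceq\kappa a_\ell a_\ell^*$.

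Let $Q$ start at $R_0$ and receive every $Z_\ell$. Let $Q'$ start at $R_0$ and receive only the $Z_\ell$ of regular rows. At all times $Q\succeq R$ and $Q\succeq Q'$.

An irregular row increases $\log\det Q$ by at most $\kappa$, because $Z_\ell$ has rank at most one and $Z_\ell\preceq\kappa R\preceq\kappa Q$. A regular row increases it by
$$\log(1+\operatorname{tr}Q^{-1}Z_\ell)\le\log(1+\operatorname{tr}Q'^{-1}Z_\ell),$$
which is the increase in $\log\det Q'$.

For regular rows, $\operatorname{tr}R_0^{-1}Z_\ell\le q_{R(I)}(a_\ell)\le1/\kappa$. By the arithmetic–geometric mean inequality, $\log\det Q'$ increases in total by at most $k\log(1+m/(k\kappa))$. Therefore
$$\log\frac{\det R_{\rm end}}{\det R_0}\le\kappa N+k\log(1+\kappa^{-3}).\tag{6}$$

Combine (4)–(6) with Lemma 4(a) and $k=\kappa^2m$. This gives
$$\mathbb E\sum\sigma_\ell(1-\omega_\ell)\lesssim m\kappa\log(1/\kappa).\tag{7}$$

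**The drift.** Put $\psi(\omega)=\min\{|\omega-1|,|\omega-1|^2\}$. Condition on the ordering and on the rows before $\ell$. We claim that, for an absolute constant $c>0$,
$$\mathbb E[\sigma_\ell(1-\omega_\ell)\mid\text{past}]=(\omega_\ell-1)\big(\mathbb P(w_\ell Y_\ell\ge1\mid\text{past})-e^{-1}\big)\ge c\,\psi(\omega_\ell)-7\nu_\ell .$$
There are three cases.

- If $u_\ell=0$, the left side is at least $-1$, while $\nu_\ell=1$.
- If $\omega_\ell\ge8$, the probability is at least $3/4$ by the density bound in (2).
- Otherwise, (2) gives the lower bound $(\omega_\ell-1)(e^{-1/\omega_\ell}-e^{-1})-7\nu_\ell$. The function $e^{-1/\omega}$ is strictly increasing on $[0,8]$ and has positive derivative at $1$. So the first term is at least $c(\omega_\ell-1)^2$.

Insert the claim in (7). Each row of $I$ has $\psi(\omega_\ell)=1$, so
$$\frac1m\sum_{\ell=1}^m\mathbb E\,\psi(\omega_\ell)\lesssim\kappa\log(1/\kappa)+\nu\lesssim\kappa^{4/5}+\nu .$$
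Since $|\omega-1|\le\psi(\omega)+\psi(\omega)^{1/2}$, Jensen's inequality proves Theorem 3. ∎

## 4. A Gaussian lemma

We use the following standard facts [16]. Their complex versions follow by separating real and imaginary parts.

- A standard Gaussian vector $X$ in dimension $D$ satisfies $\mathbb P(|\|X\|-\sqrt D|>s)\le2e^{-cs^2}$.
- A standard Gaussian $M\times N$ matrix $G$ satisfies $\mathbb E\|G\|^2\lesssim M+N$. If $M,N\le m$, then $\mathbb P(\|G\|>4\sqrt m)\le e^{-m}$.
- Take $m\ge n$ i.i.d. vectors in $\mathbb C^n$ with subgaussian norm $O(1)$. Their empirical second-moment matrix differs from its mean by $O(\sqrt{n/m})$ in expected operator norm.

The next lemma is of Kashin type.

**Lemma 5.** *Let $\mathbb F\in\{\mathbb R,\mathbb C\}$, and let $G\in\mathbb F^{m\times N}$ be standard Gaussian. Let $F\subset\mathbb F^m$ be a fixed subspace with $N+\dim F\le(1-\varepsilon/2)m$. With probability at least $1-4me^{-c\varepsilon^2m}$,*
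$$\|(Gv+f)_J\|_1\ge\tau m\|v\|$$
*for all $v\in\mathbb F^N$, all $f\in F$ and all sets $J$ with $|J|\ge(1-\tau)m$.*

*Proof.* Fix $J'$ with $|J'|\ge(1-2\tau)m$. Projecting $G_{J'}$ onto the orthogonal complement of $F_{J'}$ gives a standard Gaussian $M\times N$ matrix with $M-N\ge\varepsilon m/4$.

Householder reflections reduce this matrix to an $N\times N$ bidiagonal matrix with the same singular values [17]. Its diagonal entry $\alpha_i$ is distributed as the norm of a standard Gaussian vector in $\mathbb F^{M-i+1}$. Its superdiagonal entry $\beta_i$ is distributed as the norm of one in $\mathbb F^{N-i}$.

Outside an event of probability $4me^{-c'\varepsilon^2m}$, each of these norms is within $\varepsilon\sqrt m/32$ of the square root of its dimension. Put $\beta_0=\beta_N=0$. Bounding the quadratic form of the bidiagonal matrix from below, its least singular value is then at least
$$\min_i\Big(\alpha_i-\frac{\beta_{i-1}+\beta_i}2\Big)\ge\frac{M-N}{2\sqrt m}-\frac{\varepsilon\sqrt m}{16}\ge\frac{\varepsilon\sqrt m}{16}.$$

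There are at most $(e/2\tau)^{2\tau m}\le e^{c'\varepsilon^2m/2}$ sets $J'$, if $c_0$ is small. So, with the stated probability,
$$\|(Gv+f)_{J'}\|_2\ge\varepsilon\sqrt m\,\|v\|/16\qquad\text{for all }J',v,f .$$

Now let $s=\|(Gv+f)_J\|_1$. Remove from $J$ the entries of modulus greater than $s/(\tau m)$. There are at most $\tau m$ of them. On the remaining set $J'$, the squared $\ell_2$ norm is at most $s^2/(\tau m)$. Thus $s\ge\sqrt\tau\,\varepsilon m\|v\|/16\ge\tau m\|v\|$. ∎

## 5. A good event

Assume the hypotheses of Theorem 1 or of Theorem 2(b). Put
$$\gamma=\tau^9,\qquad z_\ell=\phi(u_\ell)/y_\ell,$$
$$A_0=\{\ell\in A:2\tau\le|g_\ell|\le1/(2\tau)\},\qquad H=\{\ell\in A:|z_\ell|>2\tau^{-2}\}.$$

**Lemma 6.** *Each of the following fails with probability at most $\varepsilon/5$.*

- **(G1)** $\|C\|\le4\sqrt m$.
- **(G2)** $|A_0|\ge(1-\tau/2)m$.
- **(G3)** $\sum_{\ell\in H}|z_\ell|^2\le\gamma^2m$.
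- **(G4)** *For all $p\in\mathcal U$, $v\perp x$ and $|J|\ge(1-\tau)m$,*
$$\sum_{\ell\in J}|g_\ell|\,\Big|\frac{p_\ell\phi(g_\ell)}{y_\ell}+L\Big(\frac{(Cv)_\ell}{g_\ell}\Big)\Big|\ge\tau m\|v\| .$$
- **(G5)** $\operatorname{dist}(x_0,x)\le\gamma$.

*Proof.* Call a quantity *negligible* if it can be made smaller than any prescribed fixed power of $\tau$ by increasing $c_*$. The hypotheses and Theorem 3 make $\eta$, $\nu$ and $1/m$ negligible. In (PL), $n/m$ is negligible too.

Step 1 depends only on $g$ and the ordering. Conditionally on these, the restriction of $C$ to $x^\perp$ is still standard Gaussian.

**(G1)** This is one of the standard facts above.

**(G2)** Suppose that $2\tau\le|g_\ell|\le1/(2\tau)$ and $\nu_\ell\le\tau^2$. Then $3\tau^2\le V_\ell\le1/(3\tau^2)$ in both models. If also $|\omega_\ell-1|\le1/2$, then $\ell\in A_0$. Therefore
$$\mathbb E(m-|A_0|)\le(8\tau^2+2\eta+\tau^{-4}\nu^2)m .$$
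By Markov's inequality, (G2) fails with probability at most $16\tau$ plus a negligible term.

**(G3)** We have $|z_\ell|=V_\ell^{-1/2}$ in (BD) and $|z_\ell|=V_\ell^{-1}$ in (PL). For $\ell\in H$ it follows that $|z_\ell|\le1/V_\ell$ and $\tau^2/\omega_\ell\le V_\ell<\tau^2/2$. In particular $\omega_\ell>2$. Since $\omega_\ell$ is independent of $V_\ell$, (2) gives
$$\mathbb E\big[|z_\ell|^2\mathbf 1_{\ell\in H}\mid\omega_\ell\big]\le\mathbf 1_{\omega_\ell>2}\int_{\tau^2/\omega_\ell}^\infty\frac{2\,ds}{s^2}\le4\tau^{-2}|\omega_\ell-1| .$$
So (G3) fails with probability at most $4\eta/(\tau\gamma)^2$, which is negligible.

**(G4)** Condition on $g$. Consider the map $v\mapsto\big(|g_\ell|L((Cv)_\ell/g_\ell)\big)_\ell$ on $x^\perp$. In (BD) it is a standard complex Gaussian matrix with $n-1$ columns. In (PL) it is $\sqrt2$ times a standard real Gaussian matrix with $2n-2$ columns.

The vectors $(|g_\ell|p_\ell\phi(g_\ell)/y_\ell)_\ell$ form a fixed subspace. It has complex dimension at most $k$ in (BD) and real dimension $d$ in (PL). In both cases the two dimensions sum to at most $m/(1+\varepsilon)\le(1-\varepsilon/2)m$. Apply Lemma 5.

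**(G5) in (BD).** The space $F_0$ contains the vector $f$ with $f_\ell=w_\ell y_\ell\bar u_\ell$. If $\omega_\ell\le2$ and $\nu_\ell<1$, then $f_\ell=\omega_\ell(g_\ell+\xi_\ell/u_\ell)$, and
$$\mathbb E\big[|f_\ell-g_\ell|^2\mid w_\ell\big]\le|\omega_\ell-1|+4\nu_\ell^2 .$$
In the remaining case $|\omega_\ell-1|+\nu_\ell^2\ge1$. On $A$ we have $|f_\ell|^2=\omega_\ell w_\ell Y_\ell\le\omega_\ell\tau^{-2}$. So in this case
$$\mathbb E\big[\mathbf 1_{\ell\in A}|f_\ell-g_\ell|^2\mid w_\ell\big]\le2\omega_\ell\tau^{-2}+2\le6\tau^{-2}(|\omega_\ell-1|+\nu_\ell^2).$$
Summing over $\ell$,
$$\mathbb E\|\Pi C_Ax\|^2\le\mathbb E\|(g-f)_A\|^2\le6\tau^{-2}(\eta+\nu^2)m.\tag{8}$$

On (G2), apply Lemma 5 conditionally, with $F=F_0$ and $J=A$. Outside an event of negligible probability, $\|\Pi C_Av\|\ge\tau\sqrt m\|v\|$ for all $v\perp x$.

Write $x_0=\beta x+v$ with $v\perp x$. By minimality of $x_0$, we have $\|\Pi C_Av\|\le2\|\Pi C_Ax\|$. Also $\operatorname{dist}(x_0,x)\le\sqrt2\|v\|$. Now (8) and Markov's inequality show that (G5) fails with probability at most $16\tau$ plus a negligible term.

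**(G5) in (PL).** Let $S^\circ=\frac1m\sum_\ell\mathbf 1\{|g_\ell|\ge1\}c_\ell c_\ell^*$. Then
$$\mathbb ES^\circ=e^{-1}(I_n+xx^*),\qquad \mathbb E\|S^\circ-\mathbb ES^\circ\|\lesssim\sqrt{n/m}.$$

Let $D$ be the set of rows at which the indicators in $S$ and $S^\circ$ differ. If $\ell\in D$, $|\omega_\ell-1|\le1/2$ and $\nu_\ell<1$, then $\big||g_\ell|^2-1\big|\le\nu_\ell+2|\omega_\ell-1|$. In all cases, therefore,
$$\mathbb P(\ell\in D\mid w_\ell)\le2\nu_\ell+4|\omega_\ell-1| ,$$
and $\mathbb E|D|\le4(\eta+\nu)m$.

We have $\|S-S^\circ\|\le\|C_D\|^2/m$. Split $C_D$ along $x$ and $x^\perp$, and use Cauchy–Schwarz on the first part:
$$\mathbb E\|C_D\|^2\lesssim\mathbb E\|g_D\|^2+\mathbb E|D|+n\lesssim\sqrt{m\,\mathbb E|D|}+n .$$
The top eigenvalue of $\mathbb ES^\circ$ has gap $e^{-1}$. The Davis–Kahan theorem gives $\operatorname{dist}(x_0,x)\lesssim\|S-\mathbb ES^\circ\|$. Hence
$$\mathbb E\operatorname{dist}(x_0,x)\lesssim\sqrt{n/m}+\sqrt{\eta+\nu}.$$
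This is negligible, and Markov's inequality finishes the proof. ∎

The last argument did not use $d$. Since $\gamma\le\varepsilon$, it also proves **Theorem 2(a)**.

## 6. Proof of Theorems 1 and 2(b)

Assume (G1)–(G5). The rest of the argument is deterministic. We show that if $r=\operatorname{dist}(\hat x,x)\le\gamma$, then the output $\hat x^+$ of Step 3 satisfies
$$\operatorname{dist}(\hat x^+,x)\le r/2+\tau^{-9}\nu .\tag{9}$$
We may take $K\ge2\tau^{-18}$. Then (9) keeps every iterate within distance $\gamma$ of $x$, and (1) follows by induction.

Multiplying $\hat x$ by a unimodular scalar multiplies the possible outputs by the same scalar. So assume that $\hat x^*x>0$. Then $\|\hat x-x\|=r$ and $\|\hat g-g\|\le4r\sqrt m$.

**Claim 1.** *For all $p\in\mathcal U$ and $v\perp\hat x$, we have $\|\Psi(p,v)\|_1\ge\tau^2m\|v\|/4$.*

*Proof.* Let $J=\{\ell\in A_0:|\hat g_\ell-g_\ell|\le\tau\}$. Then $J\subset T$ and
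$$|J|\ge|A_0|-16r^2m/\tau^2\ge(1-\tau)m .$$

For $\ell\in J$, put $s_\ell=g_\ell/\hat g_\ell$. Then $|s_\ell|\le2$ and $|s_\ell-1|\le|\hat g_\ell-g_\ell|/\tau$.

Write $v=\beta x+v'$ with $v'\perp x$. Since $v\perp\hat x$, we have $|\beta|\le r\|v\|$.

For $|s|\le2$ and any $\zeta\in\mathbb C$, we have $|\phi(s)L(s\zeta)-L(\zeta)|\lesssim|s-1||\zeta|$. Apply this with $\zeta=(Cv)_\ell/g_\ell=\beta+(Cv')_\ell/g_\ell$ to obtain
$$\phi(s_\ell)\Psi(p,v)_\ell=\frac{p_\ell\phi(g_\ell)}{y_\ell}+L\Big(\frac{(Cv')_\ell}{g_\ell}\Big)+O\big(|\beta|+\tau^{-2}|\hat g_\ell-g_\ell||(Cv)_\ell|\big).$$

By Cauchy–Schwarz and (G1), the error terms sum to $O(\tau^{-2}rm\|v\|)$. On $J$ we have $|\phi(s_\ell)|\le4$ and $|g_\ell|\le1/(2\tau)$. So (G4) gives
$$4\|\Psi(p,v)\|_1\ge2\tau^2m(1-r)\|v\|-O(\tau^{-2}rm\|v\|)\ge\tau^2m\|v\| .\qquad∎$$

Next we define the step that would land exactly on $x$. Put
$$\alpha=1/(\hat x^*x)\ge1,\qquad v^\circ=\alpha x-\hat x,\qquad p^\circ=\phi(u)/\phi(\alpha).$$
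Then $p^\circ\in\mathcal U$, $v^\circ\perp\hat x$ and $\|v^\circ\|\le2r$.

**Claim 2.** *The residual $\rho=\Psi(p^\circ,v^\circ)-\mathbf 1$ satisfies $\|\rho\|_1\lesssim\tau^{-6}m(\gamma r+\nu)$.*

*Proof.* Put $\Delta=Cv^\circ=\alpha g-\hat g$, so that $\|\Delta\|\le8r\sqrt m$. For $\ell\in T$, put $\delta_\ell=\Delta_\ell/\hat g_\ell$. Then
$$\rho_\ell=z_\ell\,\phi(\hat g_\ell/\alpha)-1+L(\delta_\ell).$$

*Case $|\Delta_\ell|\le\tau/2$.* Here $|\delta_\ell|\le1/2$ and $|g_\ell|\le2/\tau$. Since $1+\delta_\ell=\alpha g_\ell/\hat g_\ell$,
$$\rho_\ell=\Big[\frac1{\phi(1+\delta_\ell)}-1+L(\delta_\ell)\Big]+\frac{z_\ell\phi(g_\ell)-1}{\phi(1+\delta_\ell)} .$$
The bracket is $O(|\delta_\ell|^2)$ by Taylor's theorem. If $\nu_\ell<1$, then $|z_\ell\phi(g_\ell)-1|=|\xi_\ell/y_\ell|=|z_\ell|\nu_\ell$. If $\nu_\ell=1$, this quantity is at most $1+4\tau^{-2}|z_\ell|$. Hence
$$|\rho_\ell|\lesssim\tau^{-2}\big(|\Delta_\ell|^2+(1+|z_\ell|)\nu_\ell\big).$$

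*Case $|\Delta_\ell|>\tau/2$.* Here we use the direct bound $|\rho_\ell|\le\tau^{-2}|z_\ell|+1+2|\Delta_\ell|/\tau$, together with $1<2|\Delta_\ell|/\tau$.

In both cases, substitute $|z_\ell|\le2\tau^{-2}+|z_\ell|\mathbf 1_{\ell\in H}$. This gives
$$|\rho_\ell|\lesssim\tau^{-6}\Big(|\Delta_\ell|^2+\nu_\ell+(|\Delta_\ell|+\nu_\ell)|z_\ell|\mathbf 1_{\ell\in H}\Big).$$
By Cauchy–Schwarz and (G3), $\|\rho\|_1\lesssim\tau^{-6}m\big(r^2+\nu+\gamma(r+\nu)\big)$. The claim follows because $r\le\gamma$. ∎

Let $(p,v)$ be a minimizer in Step 3. By the triangle inequality,
$$\|\Psi(p-p^\circ,v-v^\circ)\|_1\le2\|\rho\|_1 .$$
The two claims give
$$\|v-v^\circ\|\lesssim\tau^{-8}(\gamma r+\nu)=\tau r+\tau^{-8}\nu .$$
Finally, $\hat x+v=\alpha x+(v-v^\circ)$ with $\alpha\ge1$. So $\|\hat x^+-x\|\le2\|v-v^\circ\|$. For small $c_0$ this is (9), and **Theorems 1 and 2(b)** are proved. ∎

## 7. Proof of Theorem 2(c)

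In Step 3, replace $\mathcal U$ by the cone $\{(b_\ell^*Wb_\ell)_\ell:W\succeq0\}$. Each step is now a semidefinite program, and $p^\circ$ is still feasible.

The proofs of (G1)–(G3) and (G5) apply conditionally on $B$. Section 6 uses (G4) only for $p-p^\circ$. This vector has the form $(b_\ell^*Wb_\ell)_\ell$, where $W$ is Hermitian with at most one negative eigenvalue. We prove (G4) for such $W$ by the small-ball method, as in [1].

Normalize $\|h\|=1$, and put $\beta_\ell=|g_\ell|/|u_\ell|^2$. The $\ell$-th summand in (G4) is $|X_\ell|$, where
$$X_\ell=\beta_\ell\,b_\ell^*Wb_\ell+\sqrt2\,(Gv)_\ell .$$
Here $G$ is a standard real Gaussian matrix acting on $x^\perp\cong\mathbb R^{2n-2}$, independent of $(B,g)$. By homogeneity, assume that $\|W\|_*+\|v\|=1$, where $\|\cdot\|_*$ is the nuclear norm.

Since $W$ has at most one negative eigenvalue, $\|W\|_*\le|\operatorname{tr}W|+2\|W\|_F$. Hence
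$$\mathbb E(b_\ell^*Wb_\ell)^2=(\operatorname{tr}W)^2+\|W\|_F^2\ge\|W\|_*^2/5 .$$
Minkowski's inequality gives $\mathbb E(b_\ell^*Wb_\ell)^4\le24\|W\|_*^4$.

If $\|W\|_*\ge1/2$, the Paley–Zygmund inequality now gives $\mathbb P(|b_\ell^*Wb_\ell|\ge c)\ge c$. Choose an absolute constant $M$ with $\mathbb P(\beta_\ell\notin[1/M,M])\le c/2$. Adding the independent symmetric term $\sqrt2(Gv)_\ell$ does not decrease the modulus, with probability at least $1/2$.

If instead $\|v\|\ge1/2$, then $X_\ell$ has bounded density conditionally on $(B,g)$.

In either case, the variables $\chi_\ell=\mathbf 1\{\beta_\ell\le M\}\min(1,|X_\ell|)$ satisfy $\mathbb E\chi_\ell\ge c_1$ for an absolute constant $c_1>0$.

Let $\epsilon_\ell$ be independent random signs. Symmetrization and the contraction principle give
$$\mathbb E\sup_{W,v}\Big|\sum_\ell(\chi_\ell-\mathbb E\chi_\ell)\Big|\lesssim\mathbb E\Big\|\sum_{\beta_\ell\le M}\epsilon_\ell\beta_\ell b_\ell b_\ell^*\Big\|+\sqrt{nm}\lesssim\sqrt{(k+n)m}.$$
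The last step is Bernstein's inequality on a net of the unit sphere of $\mathbb C^k$.

Outside an event of negligible probability, therefore, $\sum_\ell\chi_\ell\ge c_1m/2$ for all $W$ and $v$. Deleting at most $\tau m$ rows leaves a sum of at least $(c_1/2-\tau)m\ge\tau m$. This proves (G4).

By Claim 1, $v$ is bounded on each sublevel set of the program, and hence so is $p_T$. Any $k$ rows of $B$ are linearly independent, so $W\succeq0$ is bounded too. The minimum is therefore attained, and Section 6 applies unchanged. ∎

## 8. The parameter $d$

### 8.1 Subspaces with $d=O(k)$

Deleting rows cannot increase $d$, so we work with the full Fourier transform.

**Short filters.** Suppose the impulse response is supported on a set $\Omega$. Its power spectrum is the Fourier transform of a sequence supported on $\Omega-\Omega$, so $d\le|\Omega-\Omega|$. This gives $d\le2k-1$ for $k$ consecutive or equally spaced taps. It gives $d<4k$ for a rectangular two-dimensional kernel with $k$ pixels.

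**Wavelet approximation spaces.** Such a space is spanned by the circular shifts of one vector by multiples of $m/k$. Then $u$ is a fixed vector times a $k$-periodic vector, so $d\le k$.

**Cosine subspaces.** Any $k$ discrete cosine vectors lie in the span of at most $2k$ exponentials $t\mapsto\zeta^t$ with $|\zeta|=1$. Index the frequencies by the $m$-th roots of unity $s$. The transform of each exponential is a multiple of either a point mass or $f_\zeta(s)=1/(1-\zeta s)$. For $\zeta\ne\zeta'$,
$$(1-\zeta\overline{\zeta'})\,f_\zeta\overline{f_{\zeta'}}=f_\zeta+\overline{f_{\zeta'}}-1 .$$
So every power spectrum lies in the span of $1$, the point masses, and the functions $f_\zeta$, $\overline{f_\zeta}$ and $|f_\zeta|^2$. Hence $d\le6k+1$.

### 8.2 A barrier for general subspaces

Consider the following *planted-vector problem of width $s$*. We are given a matrix $B_0\in\mathbb R^{m\times k}$.

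- Under the null hypothesis, $B_0$ is standard Gaussian.
- Under the alternative, $h$ is a uniformly random unit vector. The rows are independent given $h$. Each is standard Gaussian on $h^\perp$, and its independent component along $h$ is $\pm\sqrt{1-s^2}+N(0,s^2)$ with a fair sign.

For inverse-polynomial $s$ and $m\le k^{2-c}$, telling these apart is believed to be computationally hard. Low-degree and sum-of-squares evidence appears in [18–20]. The lattice algorithm of [21] is not known to tolerate inverse-polynomial noise.

**Proposition 7.** *Fix $a>0$, let $k\to\infty$, and let $k\le m\le k^{O(1)}$. Consider (PL) with $n=2$ and independent $N(0,m^{-2a})$ noise. Suppose that a polynomial-time algorithm achieves $\operatorname{dist}(\hat x,x)\le m^{-7}$ with probability at least $0.9$, for all $B,h,x$ with $1/2\le|u_\ell|\le2$ for every $\ell$. Then the planted-vector problem of width $m^{-a-1}$ has a polynomial-time test with false-positive probability $o(1)$ and power at least $0.9-o(1)$.*

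Theorem 2(b) supplies such an algorithm, with $a=8$, when $m\ge2k^2$ and $k$ is large. So, if the planted-vector problem is hard, the exponent $2$ is optimal for general $B$.

*Proof.* Draw independent $\varrho_\ell>0$ with $\log\varrho_\ell\sim N(0,m^{-6})$. Draw $C$ and $\xi$ as in the model. Let $x=(\cos\theta,\sin\theta)$, with $\theta$ uniform in $[0,m^{-6}]$. Put
$$B=\operatorname{diag}(\varrho)B_0,\qquad y_\ell=\varrho_\ell^2|(Cx)_\ell|^2+\xi_\ell .$$
Run the algorithm on $(B,C,y)$. Answer "planted" if its output is within $m^{-7}$ of $x$.

*Under the alternative,* the following hold with probability $1-o(1)$. All $|u_\ell|$ lie in $[1/2,2]$, and $y-\xi$ is within $O(m^{-a-1/2}\log^2m)=o(m^{-a})$ of $(|u_\ell g_\ell|^2)_\ell$ in Euclidean norm. The Gaussian noise hides this shift up to $o(1)$ in total variation. So the test accepts with probability at least $0.9-o(1)$.

*Under the null,* the Kullback–Leibler divergence of $(\varrho,B)$ from $(\varrho,B_0)$ is $O(km\cdot m^{-6})=o(1)$. We may therefore treat $B$ as independent of everything else.

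Given $C$ and $\theta$, the vector $\big(\log(\varrho_\ell^2|(Cx)_\ell|^2)\big)_\ell$ is Gaussian with covariance $4m^{-6}I_m$. With probability $1-o(1)$ we have $\max_\ell|C_{\ell2}/C_{\ell1}|\le m$. Replacing $\theta$ by $0$ then moves the mean of this vector by $O(m^{-9/2})=o(m^{-3})$ in norm.

So the input is within $o(1)$ in total variation of being independent of $\theta$. An output independent of $\theta$ lands within $m^{-7}$ of $x$ with probability $O(1/m)$. ∎

## 9. Scope

**Failure probability.** Without noise, one can split the rows into $O(\log(1/\delta))$ groups, run the algorithm on each, and return an estimate close to a majority of the others. In (BD) this gives failure probability $\delta$ with $O((n+k)\log(1/\delta))$ samples.

**Real signals.** If the code is real Gaussian in the time domain, its rows at strictly positive frequencies below the Nyquist frequency are independent complex Gaussians. Theorems 1 and 2(a, b) apply to those rows, at the cost of a factor of about two in $m$.

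**What is not proved.** The code $C$ must be Gaussian, so the case of two deterministic subspaces raised in [1, 2] remains open. The guarantees hold for each fixed pair $(h,x)$, as in [1, 3, 4], and not for all pairs simultaneously. The constants are not optimized. The noise bound (1) does not capture the averaging gain for random noise that [6] obtains under incoherence.

## References

1. A. Ahmed, A. Aghasi, P. Hand. Blind deconvolutional phase retrieval via convex programming. arXiv:1806.08091.
2. A. Ahmed, A. Aghasi, P. Hand. Simultaneous phase retrieval and blind deconvolution via convex programming. arXiv:1904.12680.
3. A. Ahmed, B. Recht, J. Romberg. Blind deconvolution using convex programming. *IEEE Trans. Inf. Theory*, 2014.
4. X. Li, S. Ling, T. Strohmer, K. Wei. Rapid, robust, and reliable blind deconvolution via nonconvex optimization. arXiv:1606.04933.
5. C. Ma, K. Wang, Y. Chi, Y. Chen. Implicit regularization in nonconvex statistical estimation. *Found. Comput. Math.*, 2020.
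6. Y. Chen, J. Fan, B. Wang, Y. Yan. Convex and nonconvex optimization are both minimax-optimal for noisy blind deconvolution under random designs. arXiv:2008.01724.
7. V. Charisopoulos, D. Davis, M. Díaz, D. Drusvyatskiy. Composite optimization for robust blind deconvolution. arXiv:1901.01624.
8. Y. Li, K. Lee, Y. Bresler. Identifiability and stability in blind deconvolution under minimal assumptions. *IEEE Trans. Inf. Theory*, 2017.
9. D. Baby, A. Das, D. Nagaraj, P. Netrapalli. Near optimal heteroscedastic regression with symbiotic learning. arXiv:2306.14288.
10. J. Davis, B. Kulis, P. Jain, S. Sra, I. Dhillon. Information-theoretic metric learning. *ICML*, 2007.
11. M. Cohen, C. Musco, J. Pachocki. Online row sampling. *APPROX*, 2016.
12. M. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, A. Sidford. Uniform sampling for matrix approximation. *ITCS*, 2015.
13. S. Ling, T. Strohmer. Self-calibration and bilinear inverse problems via linear least squares. *SIAM J. Imaging Sci.*, 2018.
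14. J. Duchi, F. Ruan. Solving (most) of a set of quadratic equalities. *Inf. Inference*, 2019.
15. G. Wang, G. Giannakis, Y. Eldar. Solving systems of random quadratic equations via truncated amplitude flow. *IEEE Trans. Inf. Theory*, 2018.
16. R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
17. J. Silverstein. The smallest eigenvalue of a large dimensional Wishart matrix. *Ann. Probab.*, 1985. For the complex case: I. Dumitriu, A. Edelman. Matrix models for beta ensembles. *J. Math. Phys.*, 2002.
18. D. Davis, M. Díaz, K. Wang. Clustering a mixture of Gaussians with unknown covariance. arXiv:2110.01602.
19. C. Mao, A. Wein. Optimal spectral recovery of a planted vector in a subspace. arXiv:2105.15081.
20. I. Diakonikolas, S. Karmalkar, S. Pang, A. Potechin. Sum-of-squares lower bounds for non-Gaussian component analysis. arXiv:2410.21426.
21. I. Zadik, M. J. Song, A. Wein, J. Bruna. Lattice-based methods surpass sum-of-squares in clustering. arXiv:2112.03898.
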